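# Out-of-Equilibrium Perturbation Theory on the Relaxation Time Scale — Convergence and an Error Bound for the Generalized Boltzmann Equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

The closed-time-path Schwinger–Dyson equation of a complex scalar field, with the sunset self-energy part and a smooth momentum cutoff, is compared with the generalized Boltzmann equation. The system may vary on the scale of the mean free path and may be far from equilibrium. For small coupling $\lambda$ we prove that the two-time propagator differs from an explicit quasiparticle form by $O(\lambda^2)$ in operator norm, over any fixed number of relaxation times during which the Boltzmann solution stays bounded. This order is optimal. The scheme based on the physical distribution function converges geometrically on the whole interval. The scheme based on the initial distribution function gives the same propagator, within the radius of convergence of the collision expansion of the Boltzmann equation. The tadpole mass is self-consistent up to $O(\lambda^3)$. For uniform systems, the bound on the number densities is also proved with the exact tadpole.

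## 1. Introduction

The passage from the Schwinger–Dyson (SD) equation on the closed time path to a Boltzmann equation dates from the early sixties [2] and was later extended to relativistic fields [3]. Niégawa [1] organized it into two perturbative schemes. The bare-$N$ scheme expands about the freely streaming initial distribution. The physical-$N$ scheme expands about a distribution chosen so that pinch singularities cancel. He argued that the two are equivalent and that both yield a generalized Boltzmann equation (GBE).

The argument relies on a separation of scales. The unknown propagator is supposed to vary slowly with the mid-point coordinate, one derivative is kept, and the widths are taken to be narrow. The discarded terms are not estimated. They need an estimate, because they act for a time of order $\lambda^{-2}$ in a nonlinear equation whose memory decays only as a power. Later work has dispensed with the derivative expansion or added higher orders in $\lambda$ (§6). We know of no bound, however, on the distance between the solution of the two-time equation and that of the GBE.

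This paper proves such a bound for the model of Ref. [1]. Smoothness is required of the initial distribution, and nothing is assumed about the propagator at later times. There are three results.

1. The physical-$N$ iteration converges for $t\le T_*/\lambda^2$, where $T_*$ is any number such that the GBE has a bounded solution on $[0,T_*]$. Its limit agrees with the GBE, including the drift and force terms, up to $O(\lambda^2)$ (Theorems 1 and 2).
2. For uniform systems, the same bound holds for the number densities of the fully self-consistent three-loop equations (Theorem 2).
3. The bare-$N$ series sums to the same propagator. Its radius of convergence, uniformly in $\lambda$, equals that of the collision expansion of the GBE (Theorem 3).

The theorems concern the SD equation with the tadpole and sunset diagrams and a fixed cutoff. Higher skeleton diagrams are not included. For nonuniform systems, the tadpole is evaluated with the quasiparticle distribution. We prove that this changes the self-energy part by $O(\lambda^3)$, the order of the omitted diagrams.

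We set up the formalism in §2, estimate the self-energy part in §3, and treat the two schemes in §4 and §5. Earlier work is discussed in §6. Longer derivations are in the Appendices.

## 2. Closed-time-path formalism

### 2.1 Preliminaries

We work in three space dimensions, with $m>0$ and

$$
\mathcal L=-\phi^\dagger(\partial^2+m^2)\phi-\frac\lambda4(\phi_\chi^\dagger\phi_\chi)^2,\qquad \phi_\chi=\chi(-i\nabla)\phi,\qquad \epsilon\equiv\lambda^2 .\tag{2.1}
$$

The cutoff $\chi(\mathbf p)$ is smooth, real, even and supported in a ball $B$ about the origin. Modes outside $B$ are free. We may therefore alter $E_p=\sqrt{p^2+m^2}$ outside a larger ball $B'$ so that it is smooth, even, at least $m$, and constant at large $p$.

We regard $G^>(x,y)=\langle\phi(x)\phi^\dagger(y)\rangle$ and $G^<(x,y)=\langle\phi^\dagger(y)\phi(x)\rangle$ as kernels of operators $G^\gtrless(t,s)$ on $L^2(\mathbb R^3)$. The operator norm is $\|\cdot\|$. We write

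$$
G^\Delta=G^>-G^<,\qquad \tilde G^\gtrless(x,y)=G^\lessgtr(y,x),\qquad g=\chi G\chi ,
$$

and use $\circ$ for the pointwise product of kernels. Apart from the factor $\epsilon$, the sunset self-energy part is

$$
\Sigma^\gtrless[G]=\tfrac12\,\chi\,(g^\gtrless\circ g^\gtrless\circ\tilde g^\gtrless)\,\chi .\tag{2.2}
$$

For a Gaussian density matrix at $t=0$ that commutes with the charge, the SD equation is

$$
(\partial_t^2+H(t))\,G^\gtrless(t,s)=i\epsilon\,I^\gtrless(\Sigma,G),\qquad H=E^2+\chi V\chi ,\tag{2.3}
$$

$$
I^\gtrless(\Sigma,G)=\int_0^t\Sigma^\Delta(t,u)G^\gtrless(u,s)\,du-\int_0^s\Sigma^\gtrless(t,u)G^\Delta(u,s)\,du .
$$

The dependence on $s$ is governed by the same equation for $\tilde G$ and $\tilde\Sigma$. Note that $\tilde\Sigma[G]=\Sigma[\tilde G]$. The tadpole is

$$
V(x)=\lambda\,g^<(x,x).\tag{2.4}
$$

Equations (2.2)–(2.4) are those of the three-loop two-particle-irreducible effective action [3, 4]. The initial data are the values at $t=s=0$ of $G_{jk}=\partial_t^j\partial_s^kG$, with $j,k\in\{0,1\}$.

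These are Volterra equations. For a given continuous $\Sigma$, the Dyson series converges on every finite interval to the unique solution, the resummed propagator $\mathcal R(\Sigma)$. It satisfies $G^\Delta(s,s)=0$, so $G_{01}$ also obeys (2.3). The nonlinear problem has a unique local solution, which continues as long as it stays bounded.

The macroscopic variables are $T=\epsilon t$, $S=\epsilon s$ and $\mathbf X=\epsilon\mathbf x$, with $T,S\in[0,T_*]$. Until §4.4, $V$ is a given real function of $(T,\mathbf X)$ with

$$
|\partial^\alpha V|\le C_\alpha\eta\quad\text{for all }\alpha,\qquad\text{and we put}\quad\delta=\epsilon\,(1+\eta|\ln\epsilon|).\tag{2.5}
$$

For the tadpole, $\eta=\lambda$ and $\delta=O(\lambda^2)$. A small fixed $\eta$ describes an external background.

Let $\mathcal S$ be the space of functions of $(\mathbf X,\mathbf p)$ with all derivatives bounded. We write $O_{\mathcal S}(r)$ for a function that is $O(r)$ together with each of its derivatives. The Weyl operator $\mathrm{Op}(a)=a^w(\epsilon\mathbf x,-i\nabla)$ has Wigner transform $a$. For $a,b=O_{\mathcal S}(1)$ we have [5]

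$$
\|\mathrm{Op}(a)\|\lesssim1,\qquad \mathrm{Op}(a)\mathrm{Op}(b)=\mathrm{Op}\Big(ab+\frac{\epsilon}{2i}\{a,b\}+O_{\mathcal S}(\epsilon^2)\Big),\tag{2.6}
$$

where $\{a,b\}=\nabla_pa\cdot\nabla_Xb-\nabla_Xa\cdot\nabla_pb$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $m$, $\chi$, $T_*$ and the bounds on the data. They never depend on $\lambda$ or $\eta$. We put $\langle\tau\rangle=(1+\tau^2)^{1/2}$.

### 2.2 Generalized Boltzmann equation

Let $\omega=(E_p^2+\chi^2V)^{1/2}$, and let $N_\pm(T,\mathbf X,\mathbf p)$ be the particle and antiparticle number densities. For the frequency sign $\sigma=\pm$, define

$$
n_+^<(\mathbf p)=N_+(\mathbf p),\qquad n_-^<(\mathbf p)=1+N_-(-\mathbf p),\qquad n_\sigma^>=n_\sigma^<+\sigma .
$$

A superscript $c$ denotes the exchange $N_+\leftrightarrow N_-$. At fixed $(T,\mathbf X)$ the local propagator and self-energy part are

$$
g_\ell^\gtrless(\tau)=\frac{\chi^2}{2\omega}\sum_\sigma n_\sigma^\gtrless e^{-i\sigma\omega\tau},\qquad
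\Sigma_\ell^\gtrless(\tau)=\frac{\chi^2}2\,g_\ell^\gtrless*g_\ell^\gtrless*g_\ell^{c\gtrless},
$$

where $*$ is convolution with the measure $d^3p/(2\pi)^3$. Their on-shell values are

$$
\gamma_\sigma^R=\frac\sigma{2\omega}\int_0^\infty\Sigma_\ell^\Delta e^{i\sigma\omega\tau}d\tau,\quad
\gamma_\sigma^A=\frac\sigma{2\omega}\int_{-\infty}^0\Sigma_\ell^\Delta e^{i\sigma\omega\tau}d\tau,\quad
\Gamma_\sigma^\gtrless=\frac1{2\omega}\int_{-\infty}^\infty\Sigma_\ell^\gtrless e^{i\sigma\omega\tau}d\tau .\tag{2.7}
$$

With $L_\sigma=\partial_T+\sigma\{\omega,\cdot\}$, the GBE reads

$$
L_\sigma n_\sigma^\gtrless=\sigma(\Gamma_\sigma^<n_\sigma^>-\Gamma_\sigma^>n_\sigma^<)=\Gamma_\sigma^\gtrless-(\gamma_\sigma^R+\gamma_\sigma^A)\,n_\sigma^\gtrless .\tag{2.8}
$$

The second equality follows from $\gamma^R_\sigma+\gamma^A_\sigma=\sigma\Gamma^\Delta_\sigma$ and $n_\sigma^\Delta=\sigma$. Only two-to-two processes are on shell (Appendix A). For the charge $q=\pm$, (2.8) is therefore

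$$
\partial_TN_q+\nabla_p\omega\cdot\nabla_XN_q-\nabla_X\omega\cdot\nabla_pN_q=Q_q[N],\tag{2.9}
$$

$$
\begin{aligned}
Q_q={}&\frac{\chi^2}{2\omega}\sum_{q'}\Big(1-\frac{\delta_{qq'}}2\Big)\int\prod_{j=1}^3\frac{\chi^2(\mathbf p_j)\,d^3p_j}{(2\pi)^3\,2\omega(\mathbf p_j)}\,(2\pi)^4\delta^4(P+P_3-P_1-P_2)\\
&\times\big[(1+N_q)(1+N_{q'3})N_{q1}N_{q'2}-N_qN_{q'3}(1+N_{q1})(1+N_{q'2})\big].
\end{aligned}
$$

Here $P_j=(\omega(\mathbf p_j),\mathbf p_j)$ and $N_{qj}=N_q(\mathbf p_j)$. This is the equation of §4.2 of Ref. [1] for the present self-energy part. We have left out the wave-function factor and the sunset shift of the mass shell, which are of relative order $\lambda^2$.

We assume throughout that $\eta$ is small and that the following holds.

**(H1)** $N_\pm(0)\in\mathcal S$, and (2.9) has a bounded solution on $[0,T_*]$.

For small $T_*$, every initial value in $\mathcal S$ satisfies (H1). For any given $T_*$, it is satisfied near a uniform Bose distribution, by continuous dependence on the data and on $V$.

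**Lemma 1.**

(i) *$N$, $\gamma^{R,A}$, $\Gamma^\gtrless$ and their $T$-derivatives are $O_{\mathcal S}(1)$.*

(ii) *For $b=O_{\mathcal S}(1)$ and $0\le r\le\epsilon^{-1/2}$,*

$$\Big\|\mathrm{Op}\Big(b\int_{\pm\tau>r}\Sigma_\ell^\gtrless e^{i\sigma\omega\tau}d\tau\Big)\Big\|\lesssim\langle r\rangle^{-2}.$$

(iii) *If $V$ and its derivatives are changed by $O(\mu)$, with $\mu$ small, then (H1) persists, and $N$ and its $T$-derivatives change by $O_{\mathcal S}(\mu)$.*

The proof is in Appendix A.

### 2.3 Quasiparticle representation for the propagator

Put $h(t)=\mathrm{Op}(\omega)$. Let $U_\sigma(t,s)$ be the unitary solution of $i\partial_tU_\sigma=\sigma hU_\sigma$ with $U_\sigma(s,s)=1$. We define the quasiparticle propagator $F=F_{00}$ and the counterparts of its derivatives by

$$
F^\gtrless_{jk}(t,s)=\sum_\sigma(-i\sigma h(t))^j\,\mathrm{Op}(a_\sigma^\gtrless(T,S))\,U_\sigma(t,s)\,(i\sigma h(s))^k,\tag{2.10}
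$$

$$
a_\sigma^\gtrless(T,S)=\frac1{2\sqrt{\omega(T)\omega(S)}}\times
\begin{cases}n_\sigma^\gtrless(S)\exp\big(-\int_S^T\gamma^R_\sigma\big),&T\ge S,\\[2pt]
n_\sigma^\gtrless(T)\exp\big(-\int_T^S\gamma^A_\sigma\big),&T\le S.\end{cases}\tag{2.11}
$$

All quantities in (2.11) are evaluated on the trajectory of the Hamiltonian $\sigma\omega$ that passes through $(\mathbf X,\mathbf p)$ at time $T$. By Lemma 1, $a$ is Lipschitz in $(T,S)$ with values in $\mathcal S$, and smooth on either side of $T=S$. This form is of the type introduced in Refs. [6, 7].

Transposition sends $\mathrm{Op}(a(\mathbf X,\mathbf p))$ to $\mathrm{Op}(a(\mathbf X,-\mathbf p))$ and $U_\sigma(s,t)$ to $U_{-\sigma}(t,s)$. From the definitions, $n^{c\gtrless}_\sigma(\mathbf p)=n^\lessgtr_{-\sigma}(-\mathbf p)$ and $\gamma^{cR}_\sigma(\mathbf p)=\gamma^A_{-\sigma}(-\mathbf p)$. By Egorov's theorem [5], moving a symbol through $U_\sigma$ transports it along the trajectories, with an error $O(\epsilon)$. Hence

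$$
\tilde F_{jk}^\gtrless(t,s)\equiv F^\lessgtr_{kj}(s,t)^{\mathsf T}=F^{c\gtrless}_{jk}(t,s)+O(\epsilon).\tag{2.12}
$$

Our second assumption says that $N(0)$ describes the initial state.

**(H2)** $\|G^\gtrless_{jk}(0,0)-F^\gtrless_{jk}(0,0)\|\lesssim\epsilon$.

Gaussian states with this property exist whenever $N_\pm(0)\ge0$, since $\mathrm{Op}(N_\pm(0))\ge-C\epsilon$ by the sharp Gårding inequality [5].

We measure distances by

$$
|D|_t=\sup_{t',s'\le t}\ \max_{j,k,\gtrless}\|D^\gtrless_{jk}(t',s')\|,\qquad |D|=|D|_{T_*/\epsilon}.
$$

## 3. Self-energy part

### 3.1 A product inequality

Let $A_1,A_2,A_3$ be bounded operators and put $k_j=\chi A_j\chi$. Since $\chi$ is bounded and square integrable, the supremum of the kernel $k_j$ and the $L^2$ norms of its rows and columns are all $\lesssim\|A_j\|$. By the Cauchy–Schwarz inequality, every row and column of $k_1\circ k_2$ has $L^1$ norm $\lesssim\|A_1\|\|A_2\|$. Schur's test then gives

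$$
\|k_1\circ k_2\circ k_3\|\lesssim\|A_1\|\,\|A_2\|\,\sup|k_3|\lesssim\|A_1\|\,\|A_2\|\,\|A_3\|.\tag{3.1}
$$

Thus the sunset decays in time as soon as one of its lines does. The other two lines need no smoothness.

### 3.2 Self-energy part of the quasiparticle propagator

**Lemma 2.** *Let $\tau=t-u$, $f=\chi F\chi$ and $\Sigma_0=\Sigma[F]$. Then*

$$
\sup_{\mathbf x,\mathbf y}|f^\gtrless(t,\mathbf x;u,\mathbf y)|\lesssim\langle\tau\rangle^{-3/2},\tag{3.2}
$$

$$
\|\Sigma_0^\gtrless(t,u)\|\lesssim\langle\tau\rangle^{-3}+\epsilon\langle\tau\rangle^{-3/2}.\tag{3.3}
$$

*For $|\tau|\le\epsilon^{-1/2}$ and $b=O_{\mathcal S}(1)$, with $\Sigma_\ell$ and $\omega$ taken at time $T$,*

$$
\big\|\Sigma_0^\gtrless(t,u)\,\mathrm{Op}(b)\,U_\sigma(u,t)-\mathrm{Op}\big(\Sigma_\ell^\gtrless(\tau)e^{i\sigma\omega\tau}b\big)\big\|\lesssim\epsilon\langle\tau\rangle^{-3/2}+\eta\epsilon\langle\tau\rangle^{-1}.\tag{3.4}
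$$

The proof is in Appendix B.

### 3.3 Self-energy part of a nearby propagator

Suppose that $|G-F|$ and $|G'-F|$ are at most $2\lambda$. In (2.2), write each line as $F$ plus a deviation. In every term that contains $F$, apply the first inequality of (3.1) together with (3.2). In the remaining term, apply the second inequality. The difference $\Sigma[G]-\Sigma[G']$ is a sum of three products, each with one line $G-G'$, and we treat its other two lines in the same way. This gives

$$
\begin{aligned}
\|\Sigma[G](t,u)\|&\lesssim\langle\tau\rangle^{-3/2}+\lambda^3,\\
\|(\Sigma[G]-\Sigma[G'])(t,u)\|&\lesssim(\langle\tau\rangle^{-3/2}+\lambda^2)\,|G-G'|_{\max(t,u)} .
\end{aligned}\tag{3.5}
$$

Both kernels have a bounded integral over $0\le u\le T_*/\lambda^2$. Hence the memory is integrable, uniformly in $\lambda$, throughout a ball of radius $2\lambda$ about $F$. This property replaces the assumption of slow variation.

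## 4. Physical-$N$ scheme

### 4.1 Cancellation of the secular terms

We substitute $F$ into (2.3). By (2.6), the operator $\partial_t$ acts on $\mathrm{Op}(a)U_\sigma$ by replacing $a$ with

$$-i\sigma\omega a+\epsilon\big(\partial_Ta+\tfrac\sigma2\{\omega,a\}\big)+O(\epsilon^2).$$

Also $H=\mathrm{Op}(\omega^2)+O(\epsilon^2)$, so $H$ replaces $a$ with $\omega^2a-i\epsilon\omega\{\omega,a\}+O(\epsilon^2)$. Therefore, for $t\ne s$,

$$
(\partial_t^2+H)\,\mathrm{Op}(a)U_\sigma=-2i\sigma\epsilon\,\mathrm{Op}\big(\sqrt\omega\,L_\sigma(\sqrt\omega\,a)\big)U_\sigma+O(\epsilon^2).\tag{4.1}
$$

For the memory integrals, let $J$ be $[0,r]$ or $[-r,0]$, and let $J_\infty$ be the corresponding half-line. We claim that

$$
\begin{aligned}
&\int_J\Sigma_0^\gtrless(t,t-\tau)\,\mathrm{Op}(a(T-\epsilon\tau,S))\,U_\sigma(t-\tau,s)\,d\tau\\
&\qquad=\mathrm{Op}\Big(a(T,S)\int_{J_\infty}\Sigma_\ell^\gtrless e^{i\sigma\omega\tau}d\tau\Big)U_\sigma(t,s)+O(\delta+\langle r\rangle^{-2}).
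\end{aligned}\tag{4.2}
$$

To see this, factor out $U_\sigma(t,s)$ on the right and proceed in four steps.

1. Replace $a(T-\epsilon\tau,S)$ by $a(T,S)$. By the Lipschitz bound and (3.3), the error is $O(\epsilon)$.
2. Discard $|\tau|>\epsilon^{-1/2}$. By (3.3), the error is $O(\epsilon)$.
3. Apply (3.4). Its integral is $O(\delta)$.
4. Extend the range to $J_\infty$. By Lemma 1(ii), the error is $O(\epsilon+\langle r\rangle^{-2})$.

In the first integral of $I$, $\tau$ runs over $[0,t]$. In the second it runs over $[t-s,t]$. For $t>s$ the second integral is $O(\epsilon+\langle t-s\rangle^{-2})$ by (3.3). For $t<s$ we split it at $\tau=0$ and use (4.2) twice. With $\theta$ the step function, we obtain

$$
I^\gtrless(\Sigma_0,F)=\sum_\sigma\mathrm{Op}\big(2\omega[\sigma\gamma_\sigma^Ra_\sigma^\gtrless-\theta(S-T)\Gamma_\sigma^\gtrless a_\sigma^\Delta]\big)U_\sigma+O(\delta+\langle t\rangle^{-2}+\langle t-s\rangle^{-2}).
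$$

The terms of order $\epsilon$ on the two sides of (2.3) therefore agree if

$$
L_\sigma(\sqrt\omega\,a_\sigma^\gtrless)=\sqrt\omega\,\big[-\gamma_\sigma^Ra_\sigma^\gtrless+\sigma\theta(S-T)\Gamma_\sigma^\gtrless a_\sigma^\Delta\big].\tag{4.3}
$$

For $T>S$, this follows at once from (2.11). For $T<S$, substituting (2.11) turns it into $L_\sigma n^\gtrless_\sigma+\gamma^A_\sigma n^\gtrless_\sigma=-\gamma_\sigma^Rn^\gtrless_\sigma+\Gamma_\sigma^\gtrless$, which is the GBE (2.8). So (4.3) plays the role of the renormalization condition $\Sigma_{\rm off}=0$ of Ref. [1].

The calculation holds for each $\sigma$ separately, and so it applies to $F_{01}$ too. The residuals $R_k=(\partial_t^2+H)F_{0k}-i\epsilon I(\Sigma_0,F_{0k})$, defined for $t\neq s$, thus satisfy

$$
\|R_k(t,s)\|\lesssim\epsilon\,(\delta+\langle t\rangle^{-2}+\langle t-s\rangle^{-2}),\qquad \int_0^{T_*/\epsilon}\|R_k(t,s)\|\,dt\lesssim\delta .\tag{4.4}
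$$

Moreover, $F_{jk}$ is continuous and $\partial_tF_{0k}=F_{1k}+O(\epsilon)$. In particular, the jump of $\partial_tF_{0k}$ at $t=s$ is $O(\epsilon)$.

### 4.2 Convergence of the iteration

Reference [1] proposes to resum the self-energy part at each order and to use the result at the next. We take this procedure in the form

$$
G^{(0)}=F,\qquad G^{(n+1)}=\mathcal R(\Sigma[G^{(n)}]).
$$

**Theorem 1.** *Assume (2.5), (H1) and (H2), with $\eta$ and $\lambda$ sufficiently small. Then (2.2) and (2.3) have a unique solution $G$ for $0\le t,s\le T_*/\lambda^2$, and*

$$
|G-F|\le C\delta,\qquad |G-G^{(n)}|\le C\,2^{-n}\delta .\tag{4.5}
$$

*Proof.* Let $D'=G'-F$ with $|D'|\le\lambda$, and put $D=\mathcal R(\Sigma[G'])-F$. For $t\ne s$,

$$
(\partial_t^2+H)D_{0k}=i\epsilon\big[I(\Sigma[G'],D_{0k})+I(\Sigma[G']-\Sigma_0,F_{0k})\big]-R_k .
$$

By (3.5), the bracket is $\lesssim|D|_{t_2}+|D'|_{t_2}$ on the square $[0,t_2]^2$.

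The operator $H$ is bounded and self-adjoint, with $H\ge m^2/2$ and $\|\dot H\|\lesssim\epsilon$. The energy $\|\dot y\|^2+(y,Hy)$ then shows that the evolution defined by $\ddot y+Hy=0$ is uniformly bounded up to the time $T_*/\epsilon$. Duhamel's formula, (4.4) and the remark following it give, for $t_1\le t\le t_2$ and $s\le t_2$,

$$
\max\|D_{jk}(t,s)\|\lesssim\max\|D_{jk}(t_1,s)\|+\delta+\epsilon(t_2-t_1)\,(|D|_{t_2}+|D'|_{t_2}).
$$

Apply the same argument to the tilde equation, with $F^c$ in place of $F$. By (2.12), this gives the corresponding inequality in the variable $s$. Every point of $[0,t_2]^2$ is reached from $[0,t_1]^2$ by at most one step in each variable. Hence, for some $C_1\ge1$,

$$
|D|_{t_2}\le C_1\big[\,|D|_{t_1}+\delta+\epsilon(t_2-t_1)(|D|_{t_2}+|D'|_{t_2})\big].\tag{4.6}
$$

Divide $[0,T_*/\epsilon]$ at points $t_0=0<t_1<\cdots$ with $C_1\epsilon(t_i-t_{i-1})\le1/4$. The number of points is independent of $\lambda$. So the norm $[D]=\max_i(4C_1)^{-i}|D|_{t_i}$ is equivalent to $|D|$, uniformly in $\lambda$. From (4.6),

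$$
|D|_{t_i}\le\tfrac43C_1(|D|_{t_{i-1}}+\delta)+\tfrac13|D'|_{t_i}.
$$

Together with (H2), this gives $[D]\le\frac12[D']+C\delta$. Since $\delta/\lambda\to0$, all iterates stay within $O(\delta)$ of $F$, and hence inside the ball where (3.5) holds.

The difference of two iterates obeys the same estimates, with no residual and no initial term. Thus $[G^{(n+1)}-G^{(n)}]\le\frac12[G^{(n)}-G^{(n-1)}]$. The iterates converge to a solution, which satisfies (4.5) and is unique by §2.1. ∎

### 4.3 Particle-number density

The mode operators are $\alpha_\sigma=(h^{1/2}\phi+i\sigma h^{-1/2}\dot\phi)/\sqrt2$. Here $\alpha_+$ annihilates a quasiparticle and $\alpha_-$ creates an anti-quasiparticle. The operator $\nu_{\sigma\sigma'}(t)$ with kernel $\langle\alpha^\dagger_{\sigma'}(\mathbf y)\alpha_\sigma(\mathbf x)\rangle$ is linear in the $G^<_{jk}(t,t)$.

When $F$ is substituted for $G$, this operator becomes $2\delta_{\sigma\sigma'}h^{1/2}\mathrm{Op}(n^<_\sigma/2\omega)h^{1/2}$. Since $h^{1/2}=\mathrm{Op}(\omega^{1/2})+O(\epsilon)$, Theorem 1 gives

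$$
\big\|\nu_{\sigma\sigma'}(t)-\delta_{\sigma\sigma'}\mathrm{Op}(n_\sigma^<(\lambda^2t))\big\|\le C\delta,\qquad 0\le t\le T_*/\lambda^2 .\tag{4.7}
$$

So the GBE predicts the occupation number of every normalized one-particle state to within $C\delta$.

The power $\lambda^2$ cannot be improved. Take $V=0$ and the free vacuum as initial state, so that $N_\pm\equiv0$. At fixed $t>0$, the first term of the Dyson series is

$$
\nu_{++}(t,\mathbf p)=\frac{\lambda^2\chi^2}{4E_p}\int\prod_{j=1}^3\frac{\chi^2(\mathbf p_j)\,d^3p_j}{(2\pi)^32E_{p_j}}\,(2\pi)^3\delta^3\Big(\mathbf p-\sum\mathbf p_j\Big)\Big|\int_0^te^{i(E_p+\sum E_{p_j})u}du\Big|^2+O(\lambda^4),
$$

and the coefficient of $\lambda^2$ does not vanish identically.

### 4.4 The tadpole

We now return to (2.4). Suppose that $N_\pm(0)\ge0$ and that (H1) holds for $V=0$. Define

$$
\mathcal V[V]=\lambda\int\frac{d^3p}{(2\pi)^3}\,\frac{\chi^2}{2\omega}\,(1+N_++N_-),
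$$

where $\omega$ and $N$ are computed with $V$. By Lemma 1(iii), a change $O(\mu)$ in $V$ changes $\mathcal V[V]$ by $O(\lambda\mu)$. Two iterations from $V=0$ therefore give a profile

$$
V=\mathcal V[\mathcal V[0]]=O(\lambda),\qquad \mathcal V[V]-V=O(\lambda^3),\tag{4.8}
$$

with the same bounds for all derivatives.

**Theorem 2.** *Let $N$ and $F$ be constructed with the profile (4.8). Assume (H2), and let $\lambda$ be sufficiently small.*

(a) *The bounds (4.5) and (4.7) hold with $\delta=\lambda^2$, and $\sup_x|\lambda g^<(x,x)-V|\le C\lambda^3$.*

(b) *Suppose that the initial state and $N(0)$ are translation invariant. Then the solution of the full system (2.2)–(2.4) exists for $t,s\le T_*/\lambda^2$ and obeys*

$$
\|G_{jk}^\gtrless(t,s)-F_{jk}^\gtrless(t,s)\|\le C\lambda^2(1+\lambda|t-s|).
$$

*In particular, (4.7) holds for it with $\delta=\lambda^2$.*

*Proof.* For (a), apply Theorem 1 with $\eta=\lambda$. By §3.1, $|g^<(x,x)-f^<(x,x)|\lesssim\lambda^2$. By (2.6) and (2.11), $\lambda f^<(x,x)=\mathcal V[V]+O(\lambda^3)$. Now use (4.8).

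Part (b) needs more, since a mass error $O(\lambda^3)$ acting for a time $\lambda^{-2}$ could a priori have an effect $O(\lambda)$. It is proved in Appendix C. ∎

## 5. Bare-$N$ scheme

Multiply the sunset by a complex parameter $z$, keep $V$ unchanged, and expand

$$G(z)=\sum_kz^kG^{[k]}.$$

Then $G^{[k]}$ is the sum of all diagrams with $k$ sunsets, built from the bare propagator $\mathcal R(0)$. That propagator contains only the freely streaming initial distribution. This is the bare-$N$ scheme.

Similarly, replace $Q$ by $zQ$ and $\gamma$ by $z\gamma$, and expand $N(z)=\sum z^kN^{[k]}$ and $F(z)=\sum z^kF^{[k]}$. The term $N^{[k]}$ contains $k$ collisions and is $O(T^k)$. These secular terms are the finite-time form of the pinch singularities [8].

We take $V$ to be either independent of $\lambda$ or given by (4.8). Let $r_*$ be the radius of convergence of $\sum z^kN^{[k]}$ in the supremum norm on $[0,T_*]\times\mathbb R^6$. In the second case $r_*$ is computed with $V=0$. By Appendix A, $r_*\ge c/T_*$, where $c>0$ depends only on $m$, $\chi$ and $\sup|N(0)|$.

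**Theorem 3.** *Assume (H2).*

(a) *If $r<r_*$, then for all sufficiently small $\lambda$ and all $k$,*

$$
|G^{[k]}|\le C_r\,r^{-k},\qquad |G^{[k]}-F^{[k]}|\le C_r\,\delta\,r^{-k}.\tag{5.1}
$$

*In particular, if $r_*>1$, the bare-$N$ series converges at $z=1$ to the limit of the physical-$N$ iteration.*

(b) *If $r>r_*$, no bound $|G^{[k]}|\le Cr^{-k}$ holds uniformly in $k$ and in small $\lambda$.*

*Proof.* For $|z|\le r<r_*$, $N(z)$ is a bounded complex solution of the GBE. In the case (4.8) this follows from Lemma 1(iii). The proofs of Lemmas 1 and 2 and of Theorem 1 use neither reality nor positivity of $N$. They therefore apply uniformly on the disk $|z|\le r$.

The function $F(z)$ is holomorphic. So is each iterate, and so is their uniform limit $G(z)$. Cauchy's inequality, applied to $|G(z)|\lesssim1$ and $|G(z)-F(z)|\lesssim\delta$, gives (5.1).

For (b), fix $k$. By (a) with a small radius, the $k$th coefficient of $\nu_{\sigma\sigma}$ is $\mathrm{Op}(n_\sigma^{<[k]})+O(\delta)$. Testing on wave packets shows that $\sup|b|\le\liminf_{\epsilon\to0}\|\mathrm{Op}(b)\|$ for $b\in\mathcal S$. A uniform bound $|G^{[k]}|\le Cr^{-k}$ would therefore give $\sup|N^{[k]}|\lesssim r^{-k}$ in the limit $\lambda\to0$. This means $r\le r_*$. ∎

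The two schemes are thus equivalent, but under different conditions. The bare-$N$ scheme needs the GBE to be regular for complex collision strength in a whole disk. The physical-$N$ scheme needs only the physical solution to be bounded.

## 6. Comparison with related work

### 6.1 Closed-time-path formalism

In Ref. [1] the GBE is obtained to first order in derivatives of the unknown propagator, and the two schemes are related by an argument based on spacetime cells. Theorems 1–3 replace these steps by estimates, for the self-energy part considered here.

The closest later work is that of Drewes, Mendizabal and Weniger [7]. They construct WKB solutions of the two-time equations in a homogeneous, isotropic background and obtain Boltzmann equations without a derivative expansion. Our $F$ is a nonuniform version of such a solution. Its dependence on $\min(T,S)$ is that of the generalized Kadanoff–Baym ansatz [6]. We claim no novelty for this form. What is new is the proof that the nonlinear equation has a solution within $O(\lambda^2)$ of it.

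The identification of pinch singularities with secular terms, and their resummation, are found in Ref. [8]. Formulations that retain all orders in derivatives are given in Ref. [9]. Hu and Rosenhaus [10] give rules for the collision term at any order in the coupling, for uniform and nearly stationary states. In that direction they go further than we do. These treatments are formal, and do not bound the remainder over a relaxation time.

Sunset equations are exact for certain random-coupling models with many components, where the kinetic equation is recovered by inserting free propagators [11]. Numerical solutions of the three-loop equations depart from the Boltzmann equation at late times [12]. This is consistent with Theorem 2, in which $T_*$ is fixed before $\lambda$ is taken small.

### 6.2 Rigorous kinetic limits

Erdős, Salmhofer and Yau [13] obtain the quantum Boltzmann equation on the assumption that the state remains suitably quasifree. Benedetto, Castella, Esposito and Pulvirenti [14] analyze parts of the many-body perturbation series. Madsen, Nam, Spohn and Tran [15] prove the predicted damping of equilibrium time correlations for lattice fermions, in dimension at least four and for short kinetic times.

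For classical waves, Deng and Hani [16] derive the homogeneous kinetic equation throughout its lifespan. Hani, Shatah and Zhu [17] derive an inhomogeneous one for short kinetic times, in a Wick-ordered model without loss terms.

These works start from the microscopic dynamics and must control diagrams that we omit. Our theorems do not contain theirs. We treat the truncated equation, and in return cover quantum statistics, nonuniform states far from equilibrium and long kinetic times together, with the optimal rate. The use of dispersion to make the memory integrable is familiar from Lukkarinen and Spohn [18]. Inequality (3.1) is an operator form of that idea, which needs no translation invariance.

## 7. Summary and discussion

We have shown that the GBE approximates the SD equation with the sunset self-energy part to $O(\lambda^2)$ on the relaxation time scale. We have also shown that the physical-$N$ iteration converges, and determined the range in which the bare-$N$ series reproduces it.

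Two estimates carry the proof. The GBE removes the secular part of the residual of $F$, leaving an integrated residual of order $\lambda^2$. The SD equation is stable in a ball of radius $\lambda$ about $F$. Since $\lambda^2\ll\lambda$, the solution never leaves that ball.

Three problems remain open. The first is the exact tadpole in nonuniform systems. The second is the inclusion of higher skeleton diagrams, which are expected to change $Q$ at relative order $\lambda$. Our $O(\lambda^2)$ bound therefore measures the passage from the truncated SD equation to the GBE, and says nothing about the truncation itself. The third is the removal of the cutoff.

## Appendix A: Proof of Lemma 1

### A1 Oscillatory integrals

The function $\Sigma_\ell^\gtrless e^{i\sigma\omega\tau}$ is a finite sum of integrals

$$
K(\tau)=\int d^3p_1\,d^3p_2\,A\,e^{-i\tau\Omega},\qquad \Omega=\sum_{j=1}^3\sigma_j\omega(\mathbf p_j)-\sigma\omega(\mathbf p),\qquad \sum_j\mathbf p_j=\mathbf p .
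$$

We first take any smooth amplitude $A$ supported where the $\mathbf p_j$ lie in $B'$. On that ball, $\omega$ is even and uniformly convex.

At a stationary point, the three vectors $\sigma_j\nabla\omega(\mathbf p_j)$ coincide, and hence so do the $\sigma_j\mathbf p_j$. The Hessian there is

$$
\begin{pmatrix}\sigma_1+\sigma_3&\sigma_3\\ \sigma_3&\sigma_2+\sigma_3\end{pmatrix}\otimes\nabla^2\omega .
$$

The first factor has determinant $3$ or $-1$. For $V=0$, compactness gives $|\nabla\Omega|+|\det\nabla^2\Omega|\ge c>0$, and this persists for small $\eta$. Stationary phase in six dimensions then gives $K=O(\rho^{-3})$, where $\rho=\langle\tau\rangle$.

A $\mathbf p$-derivative of the integrand costs at most a factor $\rho$. Since $\nabla_X\omega=O(\eta)$, an $\mathbf X$-derivative costs at most $1+\eta\rho$. Let $\mathcal S_\rho(M)$ denote the symbols $b$ with

$$
|\partial_X^\alpha\partial_p^\beta b|\lesssim M(1+\eta\rho)^{|\alpha|}\rho^{|\beta|}.
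$$

We have shown that

$$
K(\tau)\in\mathcal S_\rho(\rho^{-3}).\tag{A.1}
$$

In the variables $(1+\eta\rho)\mathbf X$ and $\rho\mathbf p$, such symbols are $O_{\mathcal S}(M)$, and $\epsilon$ is replaced by

$$
\epsilon_\rho=\epsilon\rho(1+\eta\rho).\tag{A.2}
$$

For $\rho\lesssim\epsilon^{-1/2}$ we have $\epsilon_\rho\lesssim1$, so (2.6) applies. Symbols in $\mathcal S_\rho(M)$ then give operators of norm $\lesssim M$, and they multiply with relative error $\epsilon_\rho$.

### A2 Nonresonant terms

Suppose that $\sigma_1+\sigma_2+\sigma_3\ne\sigma$. Then at least three of the four frequencies in $\Omega$ have the same sign. The inequality

$$E_{k_1}+E_{k_2}+E_{k_3}\ge(|\mathbf k_1+\mathbf k_2+\mathbf k_3|^2+9m^2)^{1/2}$$

gives $|\Omega|\ge c>0$ when all four momenta lie in $B'$ and $\eta$ is small. Hence

$$
\int_r^\infty K\,d\tau=\int d^3p_1\,d^3p_2\,\frac{A}{i\Omega}\,e^{-ir\Omega}\in\mathcal S_{\langle r\rangle}(\langle r\rangle^{-3}).\tag{A.3}
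$$

The negative half-line is treated in the same way. These terms do not contribute to $\Gamma^\gtrless$.

### A3 Resonant terms

In the remaining case, relabeling the momenta and reversing one of them brings $\pm\Omega$ to the form

$$
W=\omega(\mathbf p+\mathbf k)+\omega(\mathbf p+\mathbf l)-\omega(\mathbf p+\mathbf k+\mathbf l)-\omega(\mathbf p).
$$

We have $W=-\mathbf k\cdot M\mathbf l$ and $\nabla_kW=-M_1\mathbf l$, where

$$
M=\int_0^1\!\!\int_0^1\nabla^2\omega(\mathbf p+y\mathbf k+y'\mathbf l)\,dy\,dy',\qquad M_1=\int_0^1\nabla^2\omega(\mathbf p+\mathbf k+y\mathbf l)\,dy .
$$

Both matrices are positive definite when the four momenta lie in $B'$.

Let $\xi$ be $T$, a component of $\mathbf X$ or $\mathbf p$, or a parameter in $V$. Then $\partial_\xi W=\mathbf Y\cdot\nabla_kW$, where $\mathbf Y=M_1^{-1}(\partial_\xi M)\mathbf k$ is smooth. Integration by parts gives

$$
\partial_\xi\int d^3k\,d^3l\,A\,e^{-i\tau W}=\int d^3k\,d^3l\,\big[\partial_\xi A-\nabla_k\cdot(\mathbf YA)\big]e^{-i\tau W}.\tag{A.4}
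$$

Derivatives of resonant terms therefore cost no power of $\tau$, and

$$
K(\tau)=O_{\mathcal S}(\langle\tau\rangle^{-3}).\tag{A.5}
$$

### A4 The Boltzmann equation

Integrating (A.5) over $\tau$ shows that the positive measure $\delta(W)\,d^3k\,d^3l$ has uniformly bounded mass on the support of the cutoffs. So $Q$ is a bounded polynomial map in the supremum norm. Iteration along the trajectories gives a bounded solution for $|z|T_*\le c$, holomorphic in $z$.

By (A.4), a derivative of $Q[N]$ of order $k$ is an integral, against the same measure, of products carrying at most $k$ derivatives of $N$ in total. Hence the equation is also locally solvable in $C^k$. The interpolation inequality $\|N\|_{C^j}\lesssim\|N\|_\infty^{1-j/k}\|N\|_{C^k}^{j/k}$ gives

$$
\|Q[N]\|_{C^k}\le C_k(\|N\|_\infty)\,(1+\|N\|_{C^k}).
$$

By Gronwall's inequality, a bounded solution remains in $\mathcal S$. Its $T$-derivatives are obtained from the equation. The amplitudes $A$ in $\Sigma_\ell$ are therefore smooth, and (A.3) and (A.5) give (i) and (ii).

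For (iii), let $\xi$ interpolate linearly between the two profiles. By (A.4), the two collision terms, evaluated on the given smooth solution, differ by $O_{\mathcal S}(\mu)$. So do the two transport terms. Gronwall's inequality, first in $C^0$ and then in each $C^k$, proves (iii). ∎

## Appendix B: Proof of Lemma 2

### B1 WKB representation

Let $\mathrm{Op}_L(b)$ be the operator with kernel $(2\pi)^{-3}\int e^{i\mathbf p\cdot(\mathbf x-\mathbf y)}b(\epsilon\mathbf x,\mathbf p)\,d^3p$. On $\mathcal S_\rho(M)$ it differs from $\mathrm{Op}(b)$ by $O(M\epsilon_\rho)$.

We use the standard oscillatory-integral representation of a semiclassical propagator (Ref. [5], Chap. 10). It holds, with an error of arbitrary order in $\epsilon$, as long as the map from initial to final position at fixed initial momentum is a diffeomorphism with bounded inverse derivative. Here the derivative of that map is $1+O(\eta)$, so the representation holds on the whole interval. It reads

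$$
\mathrm{Op}(b)\,U_\sigma(t,u)=\mathrm{Op}_L\big(e^{-i\sigma\tau\vartheta_\sigma}b'\big)+O(\epsilon^\infty),\tag{B.1}
$$

where $\Phi=\mathbf X\cdot\mathbf p-\sigma\epsilon\tau\vartheta_\sigma$ solves $\partial_T\Phi+\sigma\omega(T,\mathbf X,\nabla_X\Phi)=0$, and $b'$ is determined by the transport equations.

Integrate these equations over the macroscopic time $\epsilon\tau$. Since $\partial_T\omega$ and $\nabla_X\omega$ are $O(\eta)$, we find

$$
\vartheta_\sigma=\omega(T)+O_{\mathcal S}(\eta\epsilon|\tau|)=E+O_{\mathcal S}(\eta),\qquad b'=b+O_{\mathcal S}(\epsilon\langle\tau\rangle).\tag{B.2}
$$

Multiplication by $\chi$ on both sides preserves this form. The amplitude becomes $\chi^2b+O_{\mathcal S}(\epsilon\langle\tau\rangle)$ and is supported in $\mathbf p\in B$. By §3.1, the remainder in (B.1) is negligible in all that follows.

### B2 Derivation of (3.2) and (3.3)

For $|\tau|\le1$, both bounds follow from §3.1. Let $\tau\ge1$; negative $\tau$ is treated in the same way.

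Put $\mathbf w=(\mathbf x-\mathbf y)/\tau$. The function $\vartheta_\sigma$ is uniformly convex on $B'$. By stationary phase in $\mathbf p$, for every $n$ the kernel of $f^\gtrless$ is

$$
\sum_\sigma\tau^{-3/2}e^{i\tau\psi_\sigma(\mathbf X,\mathbf w)}\beta_\sigma(\mathbf X,\mathbf w)+O(\tau^{-n}\langle\mathbf w\rangle^{-n}),\qquad \psi_\sigma=-\sigma m\sqrt{1-w^2}+O(\eta).
$$

The amplitudes $\beta_\sigma$ have uniformly bounded derivatives and are supported in $|\mathbf w|\le w_0<1$. The estimate of $\psi_\sigma$ holds with all derivatives. This proves (3.2).

By (2.12), (3.1) and (3.2), we may replace $\tilde f$ by $f^c$ in $\Sigma_0$ at a cost $O(\epsilon\langle\tau\rangle^{-3/2})$. Up to terms that are negligible by Schur's test, $f\circ f\circ f^c$ is a sum of kernels $\tau^{-9/2}e^{i\tau\Psi}\beta$, with

$$
\Psi=-(\sigma_1+\sigma_2+\sigma_3)\,m\sqrt{1-w^2}+O(\eta).
$$

Rescale $\mathbf x=\tau\mathbf x'$ and $\mathbf y=\tau\mathbf y'$. This contributes a factor $\tau^3$ to the norm. Since $\mathbf X=\epsilon\tau\mathbf x'$ and $\epsilon\tau\le T_*$, all derivatives in the new variables are bounded. The integer $\sigma_1+\sigma_2+\sigma_3$ is odd, so $\det\partial_{x'}\partial_{y'}\Psi$ is bounded away from zero for small $\eta$.

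Under this condition, Hörmander's theorem [19] states that a kernel $e^{i\tau\Psi}\beta$ with smooth, compactly supported $\beta$ has norm $\lesssim\tau^{-3/2}$ on $L^2(\mathbb R^3)$. Our kernel vanishes for $|\mathbf x'-\mathbf y'|\ge1$, so a partition of unity on unit cubes reduces it to that case. The resulting norm is $\lesssim\tau^{-9/2+3-3/2}=\tau^{-3}$, which proves (3.3).

### B3 Derivation of (3.4)

Let $\rho=\langle\tau\rangle\lesssim\epsilon^{-1/2}$. By (B.1), (B.2) and the Lipschitz bound on $a$,

$$
f^\gtrless(t,u)=\sum_\sigma\mathrm{Op}_L\Big(e^{-i\sigma\omega\tau}\Big[\frac{\chi^2n_\sigma^\gtrless}{2\omega}+O_{\mathcal S}(\epsilon_\rho)\Big]\Big),\qquad
U_\sigma(u,t)=\mathrm{Op}_L\big(e^{i\sigma\omega\tau}[1+O_{\mathcal S}(\epsilon_\rho)]\big).
$$

The first error term is supported in $B$.

For $\mathrm{Op}_L$, the pointwise product of kernels corresponds exactly to convolution of symbols in $\mathbf p$. By (A.1), the symbol of $f\circ f\circ f^c$ is therefore $g_\ell*g_\ell*g_\ell^c\in\mathcal S_\rho(\rho^{-3})$, plus an element of $\mathcal S_\rho(\epsilon_\rho\rho^{-3})$.

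The symbols $\chi$, $b$ and $e^{i\sigma\omega\tau}$ belong to $\mathcal S_\rho(1)$. Multiplying all factors by the rule following (A.2) gives a total error

$$O(\epsilon_\rho\rho^{-3})=O(\epsilon\rho^{-2}+\eta\epsilon\rho^{-1}).$$

Adding the cost of replacing $\tilde f$ by $f^c$, we obtain (3.4). ∎

## Appendix C: Proof of Theorem 2(b)

All operators are now functions of $\mathbf p$, and the norm is the supremum over $\mathbf p$. We write $\int_p=\int d^3p/(2\pi)^3$ and $w=\chi^2/2\omega$. Let the exact tadpole be $V+v(t)$, with $V$ as in (4.8). Hermiticity of $G$ is preserved by uniqueness, so $v$ is real.

Put $e_\sigma=\nu_{\sigma\sigma}-n_\sigma^<$ and $\kappa=\nu_{+-}$. Then

$$
v=\mathcal V[V]-V+\lambda\int_pw\,(e_++e_-+2\,\mathrm{Re}\,\kappa).
$$

We split $v$ into a slow part, which only shifts phases, and a fast part, which is small in $L^1(dt)$.

### C1 Decomposition

Define the smooth functions of $(T,\mathbf p)$

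$$
c_\sigma=\frac1{2\omega}\int_0^\infty(\Sigma_\ell^<n_\sigma^>-\Sigma_\ell^>n_\sigma^<)\,e^{i\sigma\omega\tau}d\tau,
$$

$$
\beta=w\,(n_+^<+n_-^<),\qquad \zeta=\frac{\partial_T\omega}{2\omega}(n_+^<+n_-^<)+c_--\bar c_+ .
$$

In this notation the GBE is $\partial_Tn_\sigma^<=2\sigma\,\mathrm{Re}\,c_\sigma$. Define $v_1$ and $\kappa_1$ by

$$
\kappa_1=\frac{\epsilon\zeta-iv_1\beta}{2i\omega},\qquad v_1=\mathcal V[V]-V+\lambda\int_pw\,(e_++e_-+2\,\mathrm{Re}\,\kappa_1).\tag{C.1}
$$

This is a linear equation for $v_1$ with coefficient $1+O(\lambda)$. The remainders $\kappa_2=\kappa-\kappa_1$ and $v_2=v-v_1$ satisfy $v_2=2\lambda\,\mathrm{Re}\int_pw\kappa_2$.

Let $F^v$ be (2.10) with $a_\sigma$ multiplied by $\exp(-i\sigma\int_s^twv_1\,du)$. Put

$$
d(t)=|G-F^v|_t,\qquad Z(t)=\epsilon+\epsilon\int_0^td(u)\,du .
$$

We work on the largest interval on which $d\le\lambda$ and $|v_1|\le\epsilon$. There the modified amplitude is still Lipschitz in $(T,S)$ with values in $\mathcal S$. It is unchanged at $T=S$ and respects (2.12). These are the only properties of $a$ used in Lemma 2, (3.5) and (4.2), so those results hold for $F^v$.

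### C2 Equal-time equations

From (2.3) and its tilde equation,

$$
\begin{aligned}
\dot\nu_{\sigma\sigma'}={}&-i(\sigma-\sigma')\omega\,\nu_{\sigma\sigma'}+\frac{\dot\omega}{2\omega}(\nu_{-\sigma,\sigma'}+\nu_{\sigma,-\sigma'})\\
&-ivw\sum_{\sigma''}(\sigma\nu_{\sigma''\sigma'}-\sigma'\nu_{\sigma\sigma''})+\epsilon(\sigma\mathcal C_{\sigma'}+\sigma'\bar{\mathcal C}_\sigma),
\end{aligned}
$$

where $\mathcal C_\sigma=-\frac12I^<(\Sigma,\,G_{00}-i\sigma G_{01}/\omega(T))$ at $s=t$.

By (3.5) and (4.2), $\mathcal C_\sigma=c_\sigma+O(\epsilon+d+\langle t\rangle^{-2})$. We also have $|e_\sigma|,|\kappa|\lesssim d\le\lambda$ and $|v|\lesssim\lambda(\epsilon+d)$. With $\varrho=\epsilon(\epsilon+d+\langle t\rangle^{-2})$, it follows that

$$
\dot e_\sigma=O(\varrho),\qquad \dot\kappa_2=-2i\omega\kappa_2-iv_2\beta-\dot\kappa_1+O(\varrho).\tag{C.2}
$$

Since $\int_0^t\varrho\lesssim Z(t)$, equations (C.1) and (4.8), with (H2), give

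$$
|v_1(t)|+\int_0^t|\dot v_1|\lesssim\lambda Z(t),\qquad \|\kappa_2(0)\|+\int_0^t\|\dot\kappa_1\|\lesssim Z(t).\tag{C.3}
$$

### C3 The fast part

Let $\Theta(t)=\int_0^t\omega\,du$. For smooth $A$ supported in $B$, convexity of $\omega$ and stationary phase give

$$
\Big|\int_pA\,e^{-2i(\Theta(t)-\Theta(u))}\Big|\lesssim\langle t-u\rangle^{-3/2}.\tag{C.4}
$$

Consider the map $\mathcal K:y\mapsto\int_pw\,e^{-2i\Theta(t)}y(\mathbf p)$. By (C.4), $\mathcal K\mathcal K^*$ has an integrable kernel. So $\mathcal K$ is bounded from $L^2(B)$ to $L^2(dt)$. This is Kato's smoothing argument [20].

Solve (C.2) for $\kappa_2$ and substitute the result into $v_2$. By Minkowski's inequality and (C.3), the initial value and the sources $\dot\kappa_1$ and $O(\varrho)$ contribute $O(\lambda Z(t))$ in $L^2(0,t)$. By (C.4), the source $v_2\beta$ contributes at most $C\lambda\|v_2\|_{L^2(0,t)}$, which is absorbed on the left. Hence

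$$
\|v_2\|_{L^2(0,t)}\lesssim\lambda Z(t),\qquad \int_0^t|v_2|\lesssim\lambda\sqrt t\,Z(t)\lesssim Z(t).\tag{C.5}
$$

### C4 Conclusion

Write (2.3) with $H=\omega^2+\chi^2v_1$, and move $\chi^2v_2G$ to the right-hand side. By (C.3), $\int\|\dot H\|\,dt\lesssim1$, so the energy estimate of §4.2 still holds.

When $\partial_t^2+H$ acts on $F^v$, the added phase produces the term $-2\omega wv_1=-\chi^2v_1$. This cancels the added mass term. The residual (4.4) therefore increases only by $O(|\dot v_1|+\epsilon^2)$.

By (C.3) and (C.5), inequality (4.6) holds on $[0,t]$ for $D=D'=G-F^v$, with $\delta$ replaced by $CZ(t)$. Applying it on the subdivision of §4.2 gives

$$
d(t)\lesssim Z(t)=\epsilon+\epsilon\int_0^td(u)\,du .
$$

Gronwall's inequality yields $d\lesssim\epsilon$, and (C.3) then yields $|v_1|\lesssim\lambda\epsilon$. For small $\lambda$, these improve strictly on the conditions that defined our interval. The interval therefore extends to $T_*/\epsilon$.

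Finally, $\|F^v_{jk}-F_{jk}\|\lesssim\lambda\epsilon|t-s|$, which gives the stated bound. ∎
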